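# A short proof of the torus packing theorem for multisets, with the sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Keevash, Kennedy, de Panafieu and Vetta coloured a $d$-dimensional torus of side $\Theta(m^{k-1})$ with $k$ colours so that any window of side $m$ can be located from its colour counts in a constant number of arithmetic operations. We give a one-page proof, in which a single formula replaces their tables of profiles and their recursive matrix construction. A second page, using an Euler circuit, attains every leading constant below the counting bound. This includes the constant printed in their theorem when $k\ge7$. For $k\le6$ the printed constant exceeds the counting bound and must be corrected.

## 1. Introduction

Fix $d\ge2$ and $b\ge1$, and put
$$r=bd,\qquad k=r+1.$$
Colour the torus $\mathbb Z_n^d$ with $k$ colours, one of which is called *blank*. Let $Y(x)\in\mathbb N^r$, where $\mathbb N=\{0,1,2,\dots\}$, count the non-blank colours in the *window* $x+\{0,\dots,m-1\}^d$. Knowing $Y(x)$ is the same as knowing the multiset of colours in the window.

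The colouring is an *$(n,m,d,k)$-grid colouring* if $Y$ is injective. *Decoding* means computing $x$ from $Y(x)$. As in [1], arithmetic operations include division with remainder. Asymptotic statements refer to $m\to\infty$ unless we say otherwise.

Counting multisets gives the upper bound, noted in [1],
$$n^d\le\binom{m^d+r}{r}\sim\frac{m^{dr}}{r!}.\tag{1}$$

### Previous results

The main theorem of Chen, Keevash, Kennedy, de Panafieu and Vetta [1] reads as follows.

> For $m$ a multiple of $2r$, there is an explicit $(n,m,d,k)$-grid colouring with $n\sim C_k^{1/d}m^{r}$ that can be decoded with $O_{k,d}(1)$ arithmetic operations.

The constant is printed in the arXiv version as $C_k=(2/r)^r$, but the construction there gives $C_k=(1/r)^r$. Indeed, its side length [1, §2] is
$$(2ms+1)^{b-1}\Bigl(2ms-\frac1s\Bigr)+\frac1s,\qquad s=\frac{m^{d-1}}{2r},$$
which is asymptotic to $(m^d/r)^b=(r^{-r})^{1/d}m^r$. The printed value cannot always hold. For $d=2$ and $k=3$ it asks for about $m^4$ distinct multisets, and only about $m^4/2$ exist.

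I know of no other proof of this theorem and of no improvement to its constant. The later papers [2, 3] study the same colourings, mainly with a fixed window and a growing number of colours.

### Results of this paper

The first theorem is the result established in [1]. The proof is new.

**Theorem 1.** *Let $m$ be a multiple of $2r$ and let $P=m^d/r$. There is an explicit $(n,m,d,k)$-grid colouring with*
$$n=P(P-m+1)^{b-1}\sim(r^{-r})^{1/d}m^r$$
*that can be decoded with $O(k)$ arithmetic operations.*

The second theorem is new. It requires no divisibility condition on $m$.

**Theorem 2.** *Fix $C$ with $0<C<1/r!$. For every $m$ there is an explicit $(n,m,d,k)$-grid colouring, with $n\sim C^{1/d}m^r$, that can be decoded with $O_{k,d,C}(1)$ arithmetic operations.*

**Corollary 3.**

(a) *The main theorem of [1], with the printed constant $(2/r)^r$, is true for $k\ge7$ and false for $k\le6$.*

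(b) *The largest side of an $(n,m,d,k)$-grid colouring is $(1+o(1))(1/r!)^{1/d}m^r$.*

*Proof.* Let $c_r=r!\,(2/r)^r$. This sequence decreases for $r\ge2$, because $c_{r+1}/c_r=2(1+1/r)^{-r}<1$. Also $c_5=768/625>1$ and $c_6=80/81<1$. So Theorem 2 applies to the printed constant when $r\ge6$, and (1) rules it out when $r\le5$. For (b), let $C$ approach $1/r!$ in Theorem 2 and compare with (1). ∎

### What is borrowed and what is simpler

Three ideas come from [1]: reducing to one-dimensional sequences, using coordinates that run at slower and slower speeds, and the basic word $z_0$ below, which is their $\operatorname{Profile}(s,m,0)$. Lemma 4 is a shorter and more general form of their reduction. The use of Euler circuits to build window codes is classical [4, 5]. No result of [1] is assumed.

Most of the work in [1] goes into making each slow coordinate advance exactly when the faster ones complete a cycle. That requires a second family of profiles defined by a table with six kinds of rows, a table of their window sums, recursively assembled matrices with selected columns deleted, and a decoder that tracks the deletions.

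This synchronisation is unnecessary. A slow coordinate only has to advance *at least once* per cycle of the next faster one. We may therefore take the ratio of speeds to be $1$ modulo $m$, and then the one-line formula (4) produces every slow coordinate from $z_0$. The cost lies in lower-order terms only. For example, with $d=2$, $k=5$ and $m=8$, Theorem 1 gives side $144$, whereas [1] gives $256$.

## 2. Proof of Theorem 1

For a sequence $z$ indexed by $\mathbb Z$, write
$$\widehat z(t)=z(t)+z(t+1)+\dots+z(t+m-1).$$
For $v\in\mathbb N^r$, let $|v|$ be the sum of its coordinates. The *height* of a periodic sequence $z:\mathbb Z\to\mathbb N^r$ is $\max_t|z(t)|$. The unit vector of colour $c$ is $e_c$.

**Lemma 4 (from sequences to colourings).** *Let $m\mid n$. Take finitely many $n$-periodic sequences $z_\alpha:\mathbb Z\to\mathbb N^r$ whose heights sum to at most $m^{d-1}$, and assign to each an axis $i(\alpha)\in\{1,\dots,d\}$. Then there is a colouring of $\mathbb Z_n^d$ with*
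$$Y(x)=\sum_\alpha\widehat z_\alpha(x_{i(\alpha)}).$$

*Proof.* Define the *type* of a cell $u$ to be $(u_2-u_1,\dots,u_d-u_1)\bmod m$. Fixing one coordinate in a window leaves a *slice* of $m^{d-1}$ cells. The type and any one coordinate determine $u$ modulo $m$, so every slice contains each of the $m^{d-1}$ types exactly once.

Choose disjoint sets $S_\alpha$ of types, with $|S_\alpha|$ equal to the height of $z_\alpha$. For each $\alpha$ and each $t\in\mathbb Z_n$, colour the set $S_\alpha$ so that its count vector is $z_\alpha(t)$, padding with blanks. If the type of a cell $u$ lies in $S_\alpha$, give $u$ the colour that this type received for $t=u_{i(\alpha)}$. Make all other cells blank.

In the slice $u_{i(\alpha)}=t$ of a window, the cells with type in $S_\alpha$ contribute exactly $z_\alpha(t)$. Sum over these $m$ slices and then over $\alpha$. ∎

Next, cut $\mathbb Z$ into *blocks* $\{mj,\dots,mj+m-1\}$. Suppose that on block $j$ a sequence $z$ reads
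$$(v_j,\ \dots,\ v_j,\ v_j+f_j).$$
For $0\le a<m$, the sum $\widehat z(mj+a)$ covers the last $m-a$ entries of block $j$ and the first $a$ entries of block $j+1$. Hence
$$\widehat z(mj+a)=mv_j+a(v_{j+1}-v_j)+f_j.\tag{2}$$

Given $m\ge2$ and an even integer $\ell\ge2$, put
$$P=\ell m,\qquad Q=P-m+1,\qquad L=PQ^{b-1}.\tag{3}$$
Define the *digits* of an integer $t$ to be
$$\rho_h(t)=\lfloor t/Q^h\rfloor\bmod P\qquad(0\le h<b).$$

**Lemma 5 (an odometer).**

(i) *There are $L$-periodic sequences $z_0,\dots,z_{b-1}:\mathbb Z\to\{0,\dots,\ell\}$ such that $0\le\widehat z_h(t)<P$, and $\widehat z_h(t)$ determines $\rho_h(t)$ in $O(1)$ operations.*

(ii) *The digits of $t$ determine $t\bmod L$ in $O(b)$ operations.*

*Proof.* (i) Let $z_0$ have period $P$, with blocks given by
$$(v_j,f_j)=\begin{cases}(2j,\ 0),&0\le j<\ell/2,\\ (2\ell-2j,\ -1),&\ell/2\le j<\ell.\end{cases}$$
Its entries lie in $\{0,\dots,\ell\}$. The difference $v_{j+1}-v_j$ is $2$ in the first case and $-2$ in the second, so (2) gives
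$$\widehat z_0(t)=\begin{cases}2t,&0\le t<P/2,\\ 2P-2t-1,&P/2\le t<P.\end{cases}$$
Thus $y=\widehat z_0(t)$ lies in $[0,P)$. We recover $t\bmod P$ as $y/2$ if $y$ is even, and as $P-(y+1)/2$ if $y$ is odd.

For $h\ge1$ we slow $z_0$ down by the factor $R=Q^h$. Note that $R>m$ and $R\equiv1\pmod m$. Define
$$z_h(RT+u)=z_0\bigl(T+(u\bmod m)\bigr)\qquad(T\in\mathbb Z,\ 0\le u<R).\tag{4}$$
This sequence has period $PR$, which divides $L$.

Equation (4) also holds for $u=R+w$ with $0\le w\le m-2$, since both sides then equal $z_0(T+1+w)$. So for $0\le u<R$, the $m$ entries of $z_h$ starting at $RT+u$ are a rotation of $z_0(T),\dots,z_0(T+m-1)$. Therefore
$$\widehat z_h(t)=\widehat z_0\bigl(\lfloor t/Q^h\rfloor\bigr),$$
and (i) follows from the case $h=0$.

(ii) The digits are $L$-periodic, so assume $0\le t<L$. Put $t_h=\lfloor t/Q^h\rfloor$. Then $t_{b-1}=\rho_{b-1}(t)$. Since $0\le t_h-Qt_{h+1}<Q\le P$, we have
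$$t_h=Qt_{h+1}+\bigl((\rho_h(t)-Qt_{h+1})\bmod P\bigr).$$
Applying this for $h=b-2,\dots,0$ gives $t_0=t$. ∎

For example, take $m=\ell=2$. Then $z_0$ repeats $0021$, with window sums $0231$. The sequence $z_1$ repeats $000\,020\,212\,101$, with window sums $000\,222\,333\,111$.

**Proof of Theorem 1.** Take $\ell=m^{d-1}/r$, which is even, and $n=L$. Name the non-blank colours $(i,h)$, where $1\le i\le d$ and $0\le h<b$. Assign the sequence $z_h\,e_{(i,h)}$ to axis $i$.

The heights sum to at most $r\ell=m^{d-1}$. So Lemma 4 gives a colouring in which the window at $x$ contains colour $(i,h)$ exactly $\widehat z_h(x_i)$ times. By Lemma 5, these counts give all the digits of every $x_i$, and hence $x$, in $O(bd)$ operations. Finally $Q\sim P$ because $d\ge2$, so $n\sim(m^d/r)^b$. ∎

## 3. Proof of Theorem 2

The count vectors in Theorem 1 nearly fill a cube of side $P$, whereas the possible count vectors form a simplex. We now make the cube small and move it around the simplex along a closed tour. The position on the tour replaces the digit $\rho_0(x_1)$. The colour that displayed this digit, which we denote by $\star=(1,0)$, carries a label instead.

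### The tour

For an integer $K\ge1$, define a graph on $\{v\in\mathbb N^r:|v|\le K\}$ as follows. For each of the
$$N=\binom{K+r-1}{r}$$
vectors $w\in\mathbb N^r$ with $|w|<K$, join $w+e_\star$ to $w$ and to $w+e_c$ for every non-blank colour $c\ne\star$.

This graph has $rN$ edges. It is connected, since from any vertex we can move all units into coordinate $\star$ and then remove them one at a time.

Replace each edge by two opposite arcs. The resulting digraph is connected, and every in-degree equals the corresponding out-degree, so it has an Euler circuit. Write this circuit as a sequence of vertices $(v_j)_{j\in\mathbb Z}$ of period $E=2rN$, with steps $\delta_j=v_{j+1}-v_j$. It has two properties.

* **(T1)** Each step is one of the $2r$ vectors $\pm e_\star$, $\pm(e_\star-e_c)$. In particular, its $\star$-coordinate is $\pm1$.
* **(T2)** The pair $(v_j,\delta_j)$ determines $j\bmod E$.

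### The parameters

Put $q=\lfloor N^{1/d}\rfloor$. As $K\to\infty$ we have $q^d/(K+r)^r\to1/r!>C$. So we can fix $K$, independently of $m$, such that
$$\lambda:=(C/q^d)^{1/r}\le\frac1{K+r}.$$
Let $\ell=gE$ be the largest multiple of $E$ not exceeding $\lambda m^{d-1}$. It is even. We may assume $g\ge1$, taking $n=1$ for the finitely many other $m$.

Define $P,Q,L$ by (3), and put $n=qL$. Then
$$n^d\sim q^dP^r\sim q^d\lambda^rm^{dr}=Cm^{dr},$$
as required.

### The label

Write $x_1=mj+a$ with $0\le a<m$. Number the possible steps $0,\dots,2r-1$, and let $\sigma_j$ be the number of $\delta_j$. Define the mixed-radix number
$$\Lambda(x)=\sigma_j+2r\bigl(\lfloor j/E\rfloor\bmod g\bigr)+2rg\sum_{i=1}^dq^{i-1}\bigl(\lfloor x_i/L\rfloor\bmod q\bigr).$$
It records the current step, the *lap* $\lfloor j/E\rfloor\bmod g$, and one *extra digit* $\lfloor x_i/L\rfloor\bmod q$ for each axis.

The maxima of its $d+2$ terms sum to less than $2rgq^d\le gE=\ell$. Each term is a function of one coordinate of $x$ that is $n$-periodic and constant on blocks, because $mEg=P$ divides $L$. By (2), a nonnegative function with value $f_j$ on block $j$ is the window sum of the sequence with blocks $(0,\dots,0,f_j)$. That sequence has the same maximum, and here it is also $n$-periodic.

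### The colouring

Apply Lemma 4 to the following $n$-periodic sequences.

* The sequences just described, multiplied by $e_\star$ and assigned to their respective axes. They contribute $\Lambda(x)e_\star$ and have total height less than $\ell$.
* For each $(i,h)\ne\star$, the sequence $z_h\,e_{(i,h)}$ from Lemma 5, on axis $i$. These have total height at most $(r-1)\ell$.
* The sequence equal to $\ell v_j$ throughout block $j$, on axis $1$. It has height at most $K\ell$, and by (2) it contributes $Pv_j+\ell a\delta_j$.

The heights sum to at most $(K+r)\ell\le m^{d-1}$. We obtain a colouring with
$$Y(x)=Pv_j+\ell a\,\delta_j+F(x),\tag{5}$$
where
$$F_\star(x)=\Lambda(x)\in[0,\ell),\qquad F_{(i,h)}(x)=\widehat z_h(x_i)\in[0,P)\quad\text{for }(i,h)\ne\star.$$

### Decoding

Suppose we are given $Y=Y(x)$.

1. By (5), $\Lambda(x)=Y_\star\bmod\ell$. This gives $\delta_j$, the lap and the extra digits.
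2. Let $\varepsilon=\pm1$ be the $\star$-coordinate of $\delta_j$, as in (T1). By (5), $\lfloor Y_\star/\ell\rfloor\equiv\varepsilon a\pmod m$. This gives $a$.
3. Divide each coordinate of $Y-\ell a\delta_j$ by $P$. The quotients form $v_j$ and the remainders form $F(x)$.
4. Find $j\bmod E$ from (T2), using a table whose size does not depend on $m$. With the lap, this gives $j\bmod\ell$, and hence $\rho_0(x_1)=m(j\bmod\ell)+a$.
5. Read all the other digits $\rho_h(x_i)$ from $F(x)$ by Lemma 5(i). Lemma 5(ii) gives each $x_i\bmod L$, and the extra digits then give $x_i\bmod qL$.

This recovers $x\in\mathbb Z_n^d$ with $O_{k,d,C}(1)$ operations. In particular $Y$ is injective, and Theorem 2 is proved. ∎
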